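\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Si}{\Sigma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{A Short Proof of the CR Tractor Gauss Formula}
\author{Claude}
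\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Gover showed that the standard tractor bundle of a CR embedded
submanifold maps canonically into a twist of the ambient one, and that the
two tractor connections satisfy a Gauss formula. We give a short proof, in
any codimension and signature, from a single lemma on the first derivative
of a null vector field. The proof needs no adapted contact forms,
Tanaka-Webster calculus or transformation laws. It characterises the map by
a reality condition, and the relation between submanifold and ambient
densities is obtained as its determinant. We conclude with the CR Bonnet
theorem, where the characterisation shows exactly which data are induced by
an embedding.
\end{abstract}

\maketitle

\section{Introduction}

The local geometry of a nondegenerate CR manifold of hypersurface type is
governed by the Cartan connection of Cartan, Tanaka and Chern-Moser
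\cite{Cartan,Tanaka,CM}. A CR embedding involves two such connections, and a
basic problem is to compare them. Comparisons by moving frames underlie the
rigidity theorems of Webster \cite{Webster} and of Ebenfelt, Huang and
Zaitsev \cite{EHZ}. An invariant comparison was found by Curry and Gover
\cite{CG}. Their central result is a Gauss formula for tractor bundles, on
which they base a calculus of invariants and a Bonnet theorem.

The proof in \cite{CG} passes through pseudohermitian geometry. One first
produces ambient contact forms whose Reeb field is tangent to the
submanifold, and finds the rescalings which preserve this property. The
normal tractor bundle and the map between tractor bundles are written in the
resulting splittings and tested against the transformation laws. A separate
study of canonical bundles provides the connection on the line bundle by
which the map is twisted. The aim of this article is to give a proof in
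which none of these steps is needed.

\subsection{CR Embeddings and Tractors}

All CR manifolds will be nondegenerate, of hypersurface type, and cooriented.
Let $\iota:\Si^{2m+1}\to M^{2n+1}$ be a CR embedding and put $d=n-m$. We
assume that $\iota$ is \emph{transversal}, so that contact forms pull back to
contact forms, and we coorient $\Si$ by pullback.

Fix an $(n+2)^{th}$ root $L=\cE(-1,0)$ of the canonical bundle of $M$. The
standard tractor bundle $\cT M$ is then defined, with its Hermitian metric,
its connection $\nabla$, and its filtration $L\subset L^\perp\subset\cT M$.
On $\Si$ we have similarly $L_\Si=\cE_\Si(-1,0)$, $\cT\Si$ and a connection
$D$. The \emph{ratio bundles} of densities are
\[
\cR(k,k')=\cE(k,k')|_\Si\otimes\cE_\Si(k,k')^*,\qquad
\cR=\cR(1,0)=L^*|_\Si\otimes L_\Si .
\]
The line bundle $\cR$ has a natural norm (Section \ref{sec:relating}).

\subsection{Main Results}

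We prove the four principal results of \cite{CG}, in the same order and with
the same numbers. References to \cite{CG} are to the arXiv version.

\begin{prop}\label{prop:normal}
There is a canonical nondegenerate subbundle $\cN\subset\cT M|_\Si$,
isomorphic to the Levi-orthogonal complement of $T^{1,0}\Si$ in
$T^{1,0}M|_\Si$ tensored with $L$. On $\cT M|_\Si=\cN^\perp\oplus\cN$ the
ambient connection has the form
\[
\iota^*\nabla=\begin{pmatrix}\nabla^{\cN^\perp}&-\bL^\dagger\\
\bL&\nabla^{\cN}\end{pmatrix},
\]
with $\bL^\dagger$ the Hermitian adjoint of $\bL$.
\end{prop}

\begin{prop}\label{prop:ratio}
The line bundles $\Lambda^d\cN$ and $\cR(m+2,0)$ are canonically isomorphic.
Through this isomorphism $\nabla^\cN$ induces a unitary connection
$\nabla^\cR$ on every ratio bundle.
\end{prop}

The main theorem concerns the \emph{twisted tractor map} $\Phi$, denoted
$\cT^\cR\iota$ in \cite{CG}.

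\begin{thm}\label{thm:main}
For every transversal CR embedding there is a canonical bundle map
\[
\Phi:\cT\Si\to\cT M|_\Si\otimes\cR
\]
which preserves the metric and the filtration and has image
$\cN^\perp\otimes\cR$. With $\nabla$ coupled to $\nabla^\cR$, one has the
tractor Gauss formula
\begin{equation}\label{eq:gauss}
\nabla_X\Phi u=\Phi\bigl(D_Xu+\sfS(X)u\bigr)+\bL(X)\Phi u
\end{equation}
for $u\in\Gamma(\cT\Si)$ and $X\in T\Si$. Here $\sfS$ is a $1$-form with
values in the skew-Hermitian endomorphisms of $\cT\Si$, and
\begin{equation}\label{eq:norm}
\tr\sfS=0,\qquad \sfS(X)u\in i\bbR\,u\quad\text{for all }u\in L_\Si .
\end{equation}
\end{thm}

The sense in which $\Phi$ is canonical is made precise by the uniqueness
statement of Theorem \ref{thm:compare}. This also lets us decide when
prescribed data come from an embedding.

\begin{thm}\label{thm:bonnet}
Let $\Si^{2m+1}$ be a CR manifold of signature $(p,q)$. Let $\cN$ be a
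Hermitian bundle on $\Si$ of rank $d$ and signature $(p',q')$, with a metric
connection, and let $\cR$ be an $(m+2)^{th}$ root of $\Lambda^d\cN$, with the
induced norm and connection. Let $\sfS$ be a $1$-form with values in the
skew-Hermitian endomorphisms of $\cT\Si$ preserving $L_\Si$. Let $\bL$ be a
$1$-form with values in $\Hom(\cT\Si\otimes\cR^*,\cN)$ which annihilates
$L_\Si\otimes\cR^*$. Suppose that
\[
\nabla=\begin{pmatrix}D\otimes\nabla^{\cR^*}+\sfS&-\bL^\dagger\\
\bL&\nabla^\cN\end{pmatrix}
\qquad\text{on}\qquad E=(\cT\Si\otimes\cR^*)\oplus\cN
\]
is flat.

Then locally there is a transversal CR embedding $f$ of $\Si$ into the
hyperquadric $\cH$ of signature $(p+p',q+q')$ such that $f^*\cT\cH$, with its
metric, connection and null line, is isomorphic to
$(E,\nabla,L_\Si\otimes\cR^*)$. It is unique up to automorphisms of $\cH$, and
has normal tractor bundle $(\cN,\nabla^\cN)$ and ratio bundle $\cR$. The
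remaining data $\nabla^\cR$, $\sfS$, $\bL$ are those induced by $f$ if and only
if \eqref{eq:norm} holds.
\end{thm}

Condition \eqref{eq:norm} is not imposed in \cite[Theorem 1.4]{CG}. Without
it the data are realised up to a gauge transformation and a trace term, but
in general not exactly; see Remark \ref{rem:gauge}.

\subsection{Geometric Intuition}

Think of a section $s$ of $L$ as a position vector for $\Si$ in the null cone.
Then $\cN^\perp$ is the complex span of $s$ and its first derivatives along
$\Si$. These derivatives determine a frame of $\cN^\perp$, whose inner
products depend only on the contact form $-i\ip{\nabla s}{s}$. The same is
true in $\cT\Si$. The map $\Phi$ matches the two frames.

Several of the ingredients are familiar. For submanifolds of the sphere,
$\cN^\perp$ is interpreted as an osculating subspace in \cite[\S1.4]{CG}. Our
frame is a version of the adapted $Q$-frames of \cite{CM,Webster,EHZ}, and
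the description of CR tractors by $1$-jets is developed by Herzlich
\cite{Herzlich}. The use of abstract bundles with a null line and a metric
connection follows \v{C}ap and Gover \cite{CapGover} and, for conformal
submanifolds, Burstall and Calderbank \cite{BC}. The embedding in Theorem
\ref{thm:bonnet} is the usual developing map, as in \cite{BC,CG}. What we add
is the observation that three properties of the tractor connection, all
stable under pullback, suffice to construct and characterise $\Phi$.

\subsection{Structure of the Article}

Section \ref{sec:tractor} records these three properties and proves the key
lemma. Propositions \ref{prop:normal} and \ref{prop:ratio} and Theorem
\ref{thm:main} are proved in Section \ref{sec:sub}. In Section
\ref{sec:contact}, on which no proof depends, we check that our objects are
the ones defined in \cite{CG}. The pseudohermitian formulae given there for
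$\sfS$ and $\bL$ therefore apply to them, and we do not rederive these.
Section \ref{sec:bonnet} treats the Bonnet theorem.

\section{CR Tractor Calculus}\label{sec:tractor}

\subsection{Soldered Bundles}

Let $(M^{2n+1},H,J)$ be a CR manifold. We regard $(H,J)$ as a complex vector
bundle, identified with $T^{1,0}M$. Hermitian forms are linear in the first
argument. A contact form $\theta$ has a \emph{Reeb field} $T$, defined by
$\theta(T)=1$ and $\rd\theta(T,\cdot)=0$. Its \emph{Levi form} $h_\theta$ is the
nondegenerate Hermitian form on $H$ with imaginary part $-\frac12\rd\theta$.

\begin{defn}
A \emph{soldered bundle} over $M$ is a complex vector bundle $E$, of any rank,
with a nondegenerate Hermitian metric, a metric connection $\nabla$ of
curvature $\kappa$, and a null line subbundle $L$, such that for every nowhere
zero local section $s$ of $L$:
\begin{enumerate}
\item[(S1)] $\theta_s:=-i\ip{\nabla s}{s}$ is a positive contact form for $H$;
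\item[(S2)] $\nabla_{JX}s-i\nabla_Xs\in L$ for all $X\in H$;
\item[(S3)] $\ip{\kappa(X,X')s}{s}=0$ for all $X,X'\in TM$.
\end{enumerate}
We write $E^\top$ for the complex span of $s$ and all $\nabla_Xs$, $X\in TM$.
\end{defn}

Since $s$ is null, $\theta_s$ is real and
\begin{equation}\label{eq:scale}
\theta_{\lambda s}=|\lambda|^2\theta_s
\end{equation}
for every complex function $\lambda$. Neither the three conditions nor
$E^\top$ depend on the choice of $s$.

\subsection{The Standard Tractor Bundle}

The only facts about tractors used in proving Theorem \ref{thm:main} are the
following, which are part of their construction
(\cite[\S3]{GG}, see also \cite{CapGoverCR}):
\begin{quote}
\emph{$\cT M$ is a soldered bundle of rank $n+2$ with null line
$L=\cE(-1,0)$, and it has a parallel complex volume form $\Omega$ of unit
norm.}
\end{quote}
To read (S1)--(S3) from \cite{GG}, let $Z$, $W_\alpha$, $Y$ be the weighted
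tractors spanning the three slots determined by a contact form, so that
$L$ is spanned by $Z$ and $\ip{Y}{Z}=1$. The definition of the connection gives
\begin{equation}\label{eq:GG}
\nabla_\alpha Z=W_\alpha,\qquad \nabla_{\bar\alpha}Z=0,\qquad
\nabla_0Z=iY-\tfrac{i}{n+2}PZ,
\end{equation}
with $P$ real. For $s=\rho Z$ this gives (S2), and also
$\theta_s=\rho\bar\rho\,\boldsymbol\theta$, where $\boldsymbol\theta$ is the
canonical weighted contact form. The curvature annihilates $Z$, so (S3) holds.

\subsection{Splitting a Soldered Bundle}

\begin{lem}\label{lem:key}
Let $E$ be a soldered bundle and $s$ a nowhere zero local section of $L$. Put
$\theta=\theta_s$, with Reeb field $T$. There is exactly one way to write
\begin{equation}\label{eq:split}
\nabla_Xs=i\,a(X)\,s+w(X)+i\,\theta(X)\,y
\end{equation}
where $a$ is a real $1$-form, $y$ is a null section with $\ip{y}{s}=1$, and $w$
is a $1$-form with values in $\{s,y\}^\perp$ and with $w(T)=0$. Moreover $w$ is
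complex linear on $H$, and
\begin{equation}\label{eq:levi}
\ip{w(X)}{w(X')}=h_\theta(X,X')\qquad\text{for }X,X'\in H.
\end{equation}
\end{lem}

\begin{proof}
Take the exterior derivative of $i\theta=\ip{\nabla s}{s}$. The curvature term
vanishes by (S3), which leaves
\begin{equation}\label{eq:dtheta}
\rd\theta(X,X')=-2\Imag\ip{\nabla_Xs}{\nabla_{X'}s}.
\end{equation}

For $X=T$, equation \eqref{eq:split} says that $y=-i\nabla_Ts-a(T)s$. For any
real value of $a(T)$ this has
\[
\ip{y}{s}=1,\qquad \ip{y}{y}=\ip{\nabla_Ts}{\nabla_Ts}-2a(T).
\]
Exactly one value makes $y$ null.

For $X\in H$ we have $\nabla_Xs\perp s$. Hence there are unique $a(X)\in\bbC$
and $w(X)\in\{s,y\}^\perp$ satisfying \eqref{eq:split}, and
\[
a(X)=-i\ip{\nabla_Xs}{y}=\ip{\nabla_Xs}{\nabla_Ts}.
\]
This is real by \eqref{eq:dtheta}, since $\rd\theta(X,T)=0$. Existence and
uniqueness follow.

By (S2), $w(JX)-iw(X)$ lies in $L\cap y^\perp=0$. So the left side of
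\eqref{eq:levi} is a Hermitian form on $H$. It equals
$\ip{\nabla_Xs}{\nabla_{X'}s}$, so its imaginary part is $-\frac12\rd\theta$,
and it is therefore $h_\theta$.
\end{proof}

As $h_\theta$ is nondegenerate, $w$ is injective on $H$. Thus
\begin{equation}\label{eq:top}
E^\top=\bbC s\oplus w(H)\oplus\bbC y
\end{equation}
is a nondegenerate subbundle of rank $n+2$, and its metric in this
decomposition depends only on $\theta$. For $E=\cT M$ the ranks force
$E^\top=E$.

\section{CR Embedded Submanifolds and Tractors}\label{sec:sub}

\subsection{Normal Tractors}

Conditions (S1)--(S3) are preserved by pullback along a transversal CR
embedding. Hence $E=\cT M|_\Si$ is a soldered bundle \emph{over $\Si$}. We
define the \emph{normal tractor bundle} by
\[
\cN=(E^\top)^\perp .
\]

\begin{proof}[Proof of Proposition \ref{prop:normal}]
By \eqref{eq:top} on $\Si$, the bundle $\cN^\perp=E^\top$ is nondegenerate of
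rank $m+2$. So $\cN$ is nondegenerate of rank $d$, lies in $L^\perp$, and meets
$L$ trivially. By Lemma \ref{lem:key} on $M$, the map
$X\otimes s\mapsto\nabla_Xs \bmod L$ identifies $H\otimes L$, with its Levi
form, with $L^\perp/L$. Thus $\cN$ injects into $H|_\Si\otimes L$. Its image is
orthogonal to $H_\Si\otimes L$, and by rank is the whole orthogonal complement.

Define $\nabla^{\cN^\perp}$, $\nabla^\cN$ and $\bL$ as the indicated blocks of
$\iota^*\nabla$. The fourth block is $-\bL^\dagger$ because $\nabla$ is metric.
\end{proof}

Note that $\bL$ annihilates $L$, since $\nabla s$ takes values in $E^\top$.

\subsection{Relating Tractor Bundles}\label{sec:relating}

Let $(E,L)$ be any soldered bundle over $\Si$, and put
$\cR=L^*\otimes L_\Si$. By \eqref{eq:scale} the formula
\[
|s^{-1}\otimes s_\Si|^2=\theta_{s_\Si}/\theta_s
\]
defines a norm on $\cR$, where $s$ and $s_\Si$ are nowhere zero sections of $L$
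and $L_\Si$. So $E\otimes\cR$ is Hermitian.

\begin{thm}\label{thm:compare}
There is exactly one complex linear isometric bundle map
$\Phi:\cT\Si\to E\otimes\cR$ which extends the identification
$L_\Si=L\otimes\cR$ and satisfies
\begin{equation}\label{eq:real}
\nabla_X\Phi u-\Phi D_Xu\in i\bbR\,\Phi u
\qquad\text{for all }u\in\Gamma(L_\Si),\ X\in T\Si .
\end{equation}
Here $\nabla$ is coupled with any unitary connection on $\cR$. The image of
$\Phi$ is $E^\top\otimes\cR$.
\end{thm}

\begin{proof}
Unitary connections on $\cR$ differ by imaginary $1$-forms, so \eqref{eq:real}
does not depend on which is used. Its left side is tensorial in $u$, so it
may be tested on a single nowhere zero section. It suffices to prove existence
and uniqueness on small open sets, as the local maps then agree on overlaps.

Using \eqref{eq:scale}, choose $s$ and $s_\Si$ with the same contact form
$\theta$. Trivialise $\cR$ by the unit section $s^{-1}\otimes s_\Si$ and give it
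the trivial connection. We now seek an isometric map $\Phi:\cT\Si\to E$ with
\begin{equation}\label{eq:local}
\Phi s_\Si=s,\qquad \nabla s=\Phi Ds_\Si+i\,b\,s
\quad\text{for some real $1$-form }b.
\end{equation}
Let $(a,w,y)$ and $(a_\Si,w_\Si,y_\Si)$ be given by Lemma \ref{lem:key} for $s$
and $s_\Si$. By \eqref{eq:levi} and \eqref{eq:top}, the rule
\begin{equation}\label{eq:Phi}
s_\Si\mapsto s,\qquad w_\Si(X)\mapsto w(X),\qquad y_\Si\mapsto y
\end{equation}
defines a complex linear isometry of $\cT\Si$ onto $E^\top$. It satisfies
\eqref{eq:local} with $b=a-a_\Si$.

Conversely, if an isometric $\Phi$ satisfies \eqref{eq:local}, then
\[
\nabla s=i(a_\Si+b)s+\Phi w_\Si+i\theta\,\Phi y_\Si
\]
is a decomposition of the kind in Lemma \ref{lem:key}. By the uniqueness
there, $\Phi$ is given by \eqref{eq:Phi}.
\end{proof}

\subsection{Densities and the Tractor Gauss Formula}

We return to $E=\cT M|_\Si$.

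\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:ratio}]
Take $\Phi$ from Theorem \ref{thm:compare}. It is isometric and maps $L_\Si$
onto $L\otimes\cR$, so it preserves the filtrations.

For the moment give $\cR$ any unitary connection. Then
$\Phi^{-1}\nabla^{\cN^\perp}\Phi$ is a metric connection on $\cT\Si$, so it
equals $D+\sfS$ with $\sfS$ skew-Hermitian. Splitting $\nabla_X\Phi u$ into
tangential and normal parts gives \eqref{eq:gauss}. Since $\bL$ annihilates $L$,
condition \eqref{eq:real} is the second condition in \eqref{eq:norm}.

Adding an imaginary $1$-form to the connection on $\cR$ adds the same multiple
of the identity to $\sfS$. As $\tr\sfS$ is imaginary, there is exactly one
unitary connection $\nabla^\cR$ for which $\tr\sfS=0$.

It remains to show that this connection comes from $\nabla^\cN$. Define an
isomorphism $\delta:\Lambda^d\cN\to\cR^{m+2}$ by
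\begin{multline}\label{eq:delta}
\Omega(\Phi u_1,\dots,\Phi u_{m+2},v_1,\dots,v_d)\\
=\Omega_\Si(u_1,\dots,u_{m+2})\,\delta(v_1\wedge\dots\wedge v_d),
\end{multline}
where $u_j\in\cT\Si$, $v_k\in\cN$, and $\Omega_\Si$ is the volume form of
$\cT\Si$. It preserves norms because $\Phi$ is isometric. Differentiate
\eqref{eq:delta} using \eqref{eq:gauss}. The volume forms are parallel. The
terms in $\bL$ and $\bL^\dagger$ vanish, as they have $d+1$ arguments in $\cN$
or $m+3$ arguments in $\cN^\perp$. What remains is
\[
\nabla\delta=(\tr\sfS)\,\delta=0 .
\]
So $\nabla^\cR$ is the $(m+2)^{th}$ root of the connection on $\Lambda^d\cN$.
Finally, the norm identifies $\cR(k,k')$ with $\cR^{k-k'}$, so each ratio bundle
inherits a unitary connection, which is trivial when $k=k'$.
\end{proof}

\section{CR Embedded Submanifolds and Contact Forms}\label{sec:contact}

Here we express the construction in an arbitrary ambient contact form and
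compare it with \cite{CG}. Let $s$ be a nowhere zero local section of $L$ on
$M$, put $\theta=\theta_s$, and let $(a_M,w_M,y_M)$ be given by Lemma
\ref{lem:key} on $M$. Let $T$ and $T_\Si$ be the Reeb fields of $\theta$ and
$\iota^*\theta$, and put $\xi=T_\Si-T$, a section of $H|_\Si$.

\begin{prop}\label{prop:general}
The splitting of $s|_\Si$ in the soldered bundle $\cT M|_\Si$ is given by
\[
w=w_M\ \text{ on }H_\Si,\qquad
y=y_M-i\,w_M(\xi)-\tfrac12h_\theta(\xi,\xi)\,s .
\]
\end{prop}

\begin{proof}
We have $\rd\theta(\xi,H_\Si)=0$ and $JH_\Si=H_\Si$, so $\xi$ is
Levi-orthogonal to $H_\Si$. The displayed $y$ is therefore orthogonal to
$w_M(H_\Si)$. It is also null, with $\ip{y}{s}=1$. For $X_0\in H_\Si$ and
$X=X_0+\theta(X)T_\Si$, equation \eqref{eq:split} on $M$ becomes
\[
\nabla_Xs=i\bigl(a_M(X)+\tfrac12h_\theta(\xi,\xi)\theta(X)\bigr)s
+w_M(X_0)+i\theta(X)y .
\]
Now apply the uniqueness in Lemma \ref{lem:key}.
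\end{proof}

Write $s=\rho Z$. The density $\rho\bar\rho$ is parallel for the Tanaka-Webster
connection of $\theta$ \cite[Proposition 2.1]{GG}, so
$\rho^{-1}\nabla\rho$ is imaginary. Comparing \eqref{eq:GG} with
\eqref{eq:split} gives
\[
w_M(X)=\rho X^\alpha W_\alpha,\qquad y_M=\bar\rho^{\,-1}Y,
\]
and likewise for $\cT\Si$. Thus on a standard tractor bundle, Lemma
\ref{lem:key} recovers the usual splitting.

Suppose now that $\theta$ is \emph{admissible}, that is, $\xi=0$. By
Proposition \ref{prop:general}, $\cN$ consists of the normal vectors placed in
the middle slot, and \eqref{eq:Phi} identifies the two splittings slot by slot.
These are the definitions of $\cN$ and $\cT^\cR\iota$ in
\cite[\S\S5.3, 6.3]{CG}.

To compare the connections on $\cR$, regard $s^{n+2}$ as an $(n+1,0)$-form. Up
to a constant factor,
\[
\Omega(s,w_M(e_1),\dots,w_M(e_n),y_M)=s^{n+2}(T,e_1,\dots,e_n)
\qquad(e_j\in H).
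\]
Indeed this formula defines a Tanaka-Webster parallel volume form, and the
tractor connection of \cite{GG} differs from the Tanaka-Webster connection by a
trace free term. The same holds on $\Si$. Take $\theta_{s_\Si}=\iota^*\theta$, a
complex basis $e=(e_1,\dots,e_m)$ of $H_\Si$, and normal vectors
$\nu=(\nu_1,\dots,\nu_d)$. Then \eqref{eq:delta} gives, up to a constant,
\[
\delta\bigl(w_M(\nu_1)\wedge\dots\wedge w_M(\nu_d)\bigr)
=\frac{s^{n+2}(T,e,\nu)}{s_\Si^{m+2}(T,e)}\,(s^{-1}\otimes s_\Si)^{m+2}.
\]
This is the isomorphism obtained in \cite[\S6.2]{CG} by writing an ambient
$(n+1,0)$-form as the wedge product of an $(m+1,0)$-form on $\Si$ and a conormal
$d$-form. A constant factor does not change the induced connection. Hence
$\nabla^\cR$, and with it $\sfS$ and $\bL$, agree with those of \cite{CG}.

\section{A CR Bonnet Theorem}\label{sec:bonnet}

The hyperquadric $\cH$ is the space of null lines in
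$\bbT=\bbC^{p+p'+1,q+q'+1}$. Its standard tractor bundle is $\cH\times\bbT$,
with the trivial connection and the tautological null line. Its contact
distribution at $\ell$ is $\Hom(\ell,\ell^\perp/\ell)$.

\begin{proof}[Proof of Theorem \ref{thm:bonnet}]
The connection $\nabla$ on $E$ is metric. Put $L=L_\Si\otimes\cR^*$, and let
$s=s_\Si\otimes r^{-1}$ with $r$ a unit section of $\cR$. The hypotheses on
$\sfS$ and $\bL$ give
\[
\nabla s\equiv Ds_\Si\otimes r^{-1}\mod L .
\]
Hence (S1) and (S2) hold, with $\theta_s=\theta_{s_\Si}$, and (S3) holds by
flatness. So $E$ is soldered, $E^\top=\cT\Si\otimes\cR^*$, and
$L^*\otimes L_\Si=\cR$ as normed bundles.

Over a small connected open set, choose a parallel isometric trivialisation of
$E$ with fibre $\bbT$, and define $f(x)=L_x\in\cH$. Then $f^*\cT\cH=E$. The
derivative of $f$ along $X$ is the homomorphism
\[
s\mapsto\nabla_Xs\equiv w(X)+i\theta_s(X)y\mod L .
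\]
By Lemma \ref{lem:key}, $Tf$ is injective, maps $H_\Si$ complex linearly into
the contact distribution, and maps the Reeb field out of it. So $f$ is locally
a transversal CR embedding, with normal tractor bundle $(E^\top)^\perp=\cN$ and
ratio bundle $\cR$. Any other embedding as in the theorem arises in this way
from another parallel isometric trivialisation. The two trivialisations differ
by a constant unitary map of $\bbT$, which acts on $\cH$ as an automorphism.

Let $j:\cT\Si\to E\otimes\cR$ be the inclusion of the first summand. By the
definition of $\nabla$, it satisfies \eqref{eq:gauss} with the prescribed
$\nabla^\cR$, $\sfS$ and $\bL$. Suppose that \eqref{eq:norm} holds. Its second
condition is \eqref{eq:real} for $j$, so $j=\Phi$ by Theorem \ref{thm:compare}.
Its first condition then says that $\nabla^\cR$ is the canonical connection.
Hence $\sfS$ and $\bL$ are the induced forms. The prescribed isomorphism
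$\Lambda^d\cN\cong\cR^{m+2}$ and $\delta$ are both parallel and preserve norms,
so they agree once the trivialisation is multiplied by a suitable constant
phase. Conversely, induced data satisfy \eqref{eq:norm} by Theorem
\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:gauge}
In general $g=j^{-1}\Phi$ is a unitary automorphism of $\cT\Si$ fixing $L_\Si$
pointwise, and the difference tractor induced by $f$ is the trace free part of
$g^{-1}\circ(D+\sfS)\circ g-D$.

The second condition in \eqref{eq:norm} does not follow from flatness. Let
$\Si$ be an open subset of a hyperquadric carrying a nowhere zero section $s$
of $L_\Si$. Take $\cN$ and $\cR$ trivial, $\bL=0$, and
\[
D+\sfS=\gamma^{-1}\circ D\circ\gamma,\qquad \gamma u=u+i\ip{u}{s}s .
\]
This connection is flat. Since $\gamma$ is unitary with determinant $1$, the
form $\sfS$ is skew-Hermitian and trace free. Also
\[
\sfS(X)s=-i\ip{D_Xs}{s}s=\theta_s(X)\,s,
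\]
so $\sfS$ preserves $L_\Si$ and all the hypotheses of Theorem \ref{thm:bonnet}
hold. But $\theta_s$ is real and nonzero, so $\sfS$ is not the difference
tractor of any embedding.
\end{rem}

\end{document}
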